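\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Map}{Map}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{Completeness of the Morse moves in flow categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones, Lobb and Sch\"utz showed that handle cancellation and the Whitney trick preserve the stable homotopy type of a framed flow category. Lobb, Orson and Sch\"utz conjectured that any two framed flow categories with the same stable homotopy type are related by moves of this kind, and proved it in homological width at most three. We prove the conjecture in general. In fact, up to stabilization and perturbation, both categories are obtained from a single one by deleting cancelling pairs of objects.

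We then determine when new objects have to be created. Up to the moves which preserve the number of objects, a framed flow category is classified by its stable homotopy type together with a Nielsen class of generators for the torsion in each homology group. This gives an exact formula for the least number of births needed to pass between two categories. Two extra objects at a time always suffice, and from width four onwards they can be unavoidable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Any two Morse functions on a closed manifold can be joined by a generic path of functions. Along such a path the handle decomposition changes only by isotopy, by handle slides, and by the birth or cancellation of pairs of handles \cite{Cerf}. So the Morse moves do more than preserve the manifold: they account for all of its handle decompositions. One can go on to ask whether the births are really needed, and if so how many.

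In this paper we answer the corresponding questions for \emph{framed flow categories}. Such a category $\cC$ has a finite graded set of objects, playing the part of critical points, and framed manifolds with corners $\M(x,y)$, playing the part of spaces of flowlines. Cohen, Jones and Segal \cite{CJS} associate to it a stable homotopy type $\X(\cC)$ with one cell for each object. There is no ambient manifold, and so no path of functions to appeal to.

Jones, Lobb and Sch\"utz \cite[Theorems 2.8 and 2.17]{JLS} defined a Whitney trick and a handle cancellation for framed flow categories, and showed that neither changes $\X(\cC)$. Lobb, Orson and Sch\"utz \cite{LOS1} added handle slides and extended the Whitney trick to moduli spaces of any dimension. They conjectured that categories with the same stable homotopy type are always related by these moves \cite[Conjecture 1.1]{LOS2}. They proved this when homology and cohomology are supported in four consecutive degrees, that is, in \emph{homological width} at most three \cite[Theorem 1.2]{LOS2}. Their proof goes through the Baues--Hennes classification of such homotopy types.

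\begin{example}\label{ex:intro}
Let $\mathscr{A}_k$ have three objects $z,y,x$, of degrees $0,1,4$. Let $\M(y,z)$ consist of eight positive points, let $\M(x,y)$ be empty, and let $\M(x,z)$ consist of $k$ copies of a framed $3$-sphere generating $\pi_3^s\cong\Z/24$. Then $\mathscr{A}_1$ and $\mathscr{A}_3$ have the same stable homotopy type, of width four. However, no sequence of moves takes one to the other without creating new objects on the way. We verify this in Subsection \ref{subsec:birth}.
\end{example}

Our first main result is Theorem \ref{thm:complete}, which proves the conjecture using only the simplest case of handle cancellation. Write $\cD\searrow\cC$ if $\cC$ is obtained from $\cD$ by repeatedly deleting a pair $x,y$ such that $\M(x,y)$ is a point and no other object has a morphism to $y$. We show that, up to stabilization and perturbation of the $\cC_i$,
\[
\X(\cC_0)\simeq\X(\cC_1)\quad\Longleftrightarrow\quad \cD\searrow\cC_0\ \text{ and }\ \cD\searrow\cC_1\ \text{ for some }\cD .
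\]
In particular the two moves of \cite{JLS} are already complete.

Our second main result explains Example \ref{ex:intro}. Call two categories \emph{slide equivalent} if they are related by handle slides, extended Whitney tricks, stabilizations, perturbations and changes of sign convention. The chain complex of $\cC$ provides a generating tuple for the torsion subgroup of $H_n(\X(\cC))$, well defined up to Nielsen equivalence. Denote its class by $\lambda_n(\cC)$. Theorem \ref{thm:slide} says that
\[
\cC_0,\ \cC_1\text{ are slide equivalent}\quad\Longleftrightarrow\quad f_*\lambda_n(\cC_0)=\lambda_n(\cC_1)\text{ for all }n
\]
for some equivalence $f\colon\X(\cC_0)\to\X(\cC_1)$, and that all Nielsen classes occur. In Theorem \ref{thm:births} we deduce the exact number of births needed to get from $\cC_0$ to $\cC_1$. We also show that one never needs more than two objects beyond the larger of the two categories.

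\begin{remark}
Abouzaid and Blumberg \cite[Proposition 1.10]{AB} proved that, in their formalism, framed flow categories form a stable $\infty$-category equivalent to that of spectra. See also Porcelli--Smith \cite{PS}, and Hedenlund--Oldervoll \cite{HO} for general tangential structures. The equivalences in those papers are flow bimodules rather than sequences of moves, and we do not use their results. Our Proposition \ref{prop:normal} is a Pontryagin--Thom theorem of the same kind, proved directly in the setting where the moves are defined.

Several other ideas are classical. Theorem \ref{thm:complete} is modelled on Whitehead's simple homotopy theory \cite{Wh}, and Proposition \ref{prop:realise} uses Wall's method of realising chain complexes \cite{Wall}. The question behind Theorem \ref{thm:slide} was studied for minimal Morse functions on simply-connected manifolds by Matumoto \cite{Mat}. Unlike the argument of \cite{LOS2}, ours starts from a given homotopy equivalence and is not meant as a practical algorithm.
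\end{remark}

\subsection{Plan of the paper}
In Section \ref{sec:systems} we recall the moves, and replace a framed flow category by its system of Thom collapse maps. We show that every attaching map, and every homotopy of attaching maps, comes from such a system. Section \ref{sec:complete} proves the three main theorems. In Section \ref{sec:examples} we show that the Nielsen classes give no obstruction in width at most three, and that our bounds are attained.

\section{Flow categories and Thom systems}\label{sec:systems}

\subsection{Framed flow categories and their moves}
We follow \cite[\S 3]{LS} and \cite[\S 2.1]{JLS}. After shifting all gradings by a constant, we assume that the objects under discussion have degrees in $[0,L]$, where $L\geq1$. Fix integers $d_0,\dots,d_{L-1}\geq 0$ with sum $D$. For $0\leq j<i\leq L$ put
\begin{align*}
\E[j:i]&=\R^{d_j}\times[0,\infty)\times\R^{d_{j+1}}\times\dots\times[0,\infty)\times\R^{d_{i-1}},\\
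V[j:i]&=\R^{d_j}\times\R^{d_{j+1}}\times\dots\times\R^{d_{i-1}},
\end{align*}
and let $V[i:i]=0$. The half-line preceding $\R^{d_m}$ has coordinate $t_m$. Thus the face $t_m=0$ of $\E[j:i]$ is $\E[j:m]\times\E[m:i]$.

\begin{definition}
A \emph{framed flow category} $\cC$ has a finite set $\Ob$ of objects $x$, with degrees $|x|$. For $|x|>|y|$ it has a compact manifold with corners $\M(x,y)$ of dimension $|x|-|y|-1$, neatly immersed in $\E[|y|:|x|]$ and with framed normal bundle. The part of $\M(x,y)$ in the face $t_m=0$ is identified, associatively and as a framed immersed manifold, with
\[
\coprod_{|z|=m}\M(z,y)\times\M(x,z).
\]
\end{definition}

We identify isomorphic categories, and write $\Ob_j$ for the set of objects of degree $j$. We call $\cC$ \emph{embedded} if $\coprod_{y\in\Ob_j}\M(x,y)$ is embedded for each $x$ and $j$. This is what the construction of $\X(\cC)$ requires; the further disjointness asked for in \cite{LS} can be achieved by a small perturbation when the $d_j$ are large. We call $\cC$ \emph{collared} if, for some $\delta>0$, each framed moduli space is a product in the $t_m$-direction wherever $t_m\leq\delta$. The cellular chain complex of $\X(\cC)$, which has basis $\Ob$, is written $C_*(\cC)$.

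The moves are as follows.

\emph{Stabilization} increases the $d_j$ or the range of degrees. \emph{Perturbation} deforms the framed immersions.

\emph{Handle cancellation} \cite[\S 2.3]{JLS} applies when $\M(x,y)$ is a single point. It removes $x$ and $y$, and glues $\M(x,b)\times\M(a,y)$ to each $\M(a,b)$. Its inverse is a \emph{birth}. If $\M(a,y)=\emptyset$ for all $a\neq x$, then also $\M(a,x)=\emptyset$ for all $a$, and the move just deletes $x$ and $y$. We call this case an \emph{elementary collapse}.

The \emph{extended Whitney trick} \cite[\S 4]{LOS1} replaces $\M(x,y)$ by a manifold $M'$ which is framed cobordant to it relative to the boundary, and inserts the cobordism into the collars of the adjacent moduli spaces. We use it in the following coordinates. Let $|x|=i$ and $|y|=j$. Let the cobordism $W\subset\E[j:i]\times[0,1]$ be a product near its ends and wherever some $t_m\leq\delta$. Choose a smooth $\beta\colon[0,\delta]\to[0,1]$ which is $1$ near $0$, is $0$ near $\delta$, and has $\beta'<0$ wherever $0<\beta<1$. In each $\M(a,b)$ replace
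\begin{equation}\label{eq:piece}
\M(y,b)\times[0,\delta]\times\M(x,y)\times[0,\delta]\times\M(a,x)
\end{equation}
by $\M(y,b)\times\{(t_j,e,t_i):(e,\beta(t_j)\beta(t_i))\in W\}\times\M(a,x)$, with the framing pulled back from $W$. The first two factors of \eqref{eq:piece} are omitted if $b=y$, the last two are omitted if $a=x$, and an omitted $\beta$ is read as $1$.

A \emph{handle slide} \cite[\S 3]{LOS1} slides one object over another of the same degree, with either sign. It is constructed as a birth followed by a cancellation, but as in Morse theory we count it as a move in its own right.

Two categories are \emph{move equivalent} if they are related by these moves and their inverses.

\begin{theorem}[{\cite[Lemmas 3.25, 3.26]{LS}, \cite[Theorem 2.17]{JLS}, \cite[\S\S 3, 4]{LOS1}}]\label{thm:known}
Each move induces a stable homotopy equivalence. On cellular chains it is given by
\begin{enumerate}
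\item the identity, for a stabilization, perturbation or extended Whitney trick;
\item the quotient by the span of $x$ and $\partial x$, for the cancellation of $x$ against $y$;
\item an elementary matrix, for a handle slide. Every elementary matrix with off-diagonal entry $\pm1$ arises in this way.
\end{enumerate}
\end{theorem}

The chain maps are read off from the cited proofs. In (1) the complex is suspended or its attaching maps are deformed. In (2) the cell of $x$ is collapsed away from the cell of $y$, and the attaching maps are then deformed. Two applications of (2) give (3).

It is convenient to allow one more move, which is only a change of orientation convention. The frame of $\M(a,b)$ consists of a block of $d_m$ vectors for each $m$ with $|b|\leq m<|a|$. A \emph{sign change} at $m$ negates the first vector of the $m$-th block wherever it occurs. Reflecting the corresponding coordinate in all cells of degree at most $m$ is a homeomorphism between the old and new complexes. It acts on chains by $-1$ in degrees at most $m$ and by $+1$ above. So sign changes at $m$ and $m-1$ together act by $-1$ in degree $m$ only.

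\begin{definition}
Two categories are \emph{slide equivalent} if they are related by stabilizations, perturbations, extended Whitney tricks, handle slides, sign changes, and their inverses.
\end{definition}

\subsection{Thom systems}
From now on we stabilize so that every $d_j\geq3$. A superscript $+$ denotes one-point compactification, based at $\infty$. The next definition is essentially the form in which \cite{CJS} record a flow category.

\begin{definition}
A \emph{Thom system} $\psi$ consists of a finite set $\Ob$ graded in $[0,L]$ and, for each object $x$ and each $0\leq j<|x|$, a based map
\[
\psi_{x,j}\colon\E[j:|x|]^+\to(\Ob_j\times V[j:|x|])^+ .
\]
We call these maps the \emph{components} of $\psi$. For $j<m<|x|$ we require
\begin{equation}\label{eq:coh}
\psi_{x,j}(u,0,v)=(\psi_{z,j}(u),w)\quad\text{if }\psi_{x,m}(v)=(z,w).
\end{equation}
The left side is to be $\infty$ if $\psi_{x,m}(v)$ or $\psi_{z,j}(u)$ is $\infty$.
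\end{definition}

For $e\in\E[j:i]$, write $\psi(e)$ for the partially defined map $x\mapsto\psi_{x,j}(e)$ from $\Ob_i$ to $\Ob_j\times V[j:i]$. Such maps are composed by following the objects and concatenating the vectors. In this notation \eqref{eq:coh} reads $\psi(u,0,v)=\psi(u)\psi(v)$.

Let $F_0$ be a point, and for $i>0$ let $F_i=[0,\infty)\times\E[0:i]$, with first coordinate $t_0$. Put $\cell_i=(F_i\times V[i:L])^+$. This is a sphere of dimension $D$ if $i=0$, and a disc of dimension $D+i$ otherwise. Its boundary is the union of the faces
\[
\partial_j=\{t_j=0\}^+=(F_j\times\E[j:i]\times V[i:L])^+,\qquad 0\leq j<i.
\]
The \emph{realisation} $|\psi|$ is the based CW complex with a copy $\cell(x)$ of $\cell_{|x|}$ for each object $x$, attached along $\partial_j$ by
\[
(p,e,w)\mapsto(p,w',w)\in\cell(y)\quad\text{if }\psi_{x,j}(e)=(y,w').
\]
Points with $\psi_{x,j}(e)=\infty$ go to the basepoint. By \eqref{eq:coh} these maps agree where faces meet.

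We write $|\psi|_j$ for the subcomplex formed by the objects of degree at most $j$. We write $C_*(\psi)$ for the reduced cellular chain complex, graded by the degrees of objects, and put $\X(\psi)=\Sigma^{-D}\Sigma^\infty|\psi|$. Realisations are $(D-1)$-connected and have dimension at most $D+L\leq2D-2$. Hence every stable map between two of them is represented by a cellular map.

Order the objects so that degrees do not decrease. Order the components $\psi_{x,j}$ first by $x$, and then by decreasing $j$.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item On the space of Thom systems with given objects, restriction to an initial segment of the components is a fibration.
\item Let $\psi^s$, $s\in[0,1]$, be a path of Thom systems. Any cellular map $f_0\colon|\psi^0|\to|\chi|$ extends to a continuous family of cellular maps $f_s\colon|\psi^s|\to|\chi|$, all inducing the same chain map. The family may be prescribed on an initial segment of the objects.
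\end{enumerate}
In particular, a path gives a homotopy equivalence $|\psi^1|\to|\psi^0|$ which is the identity on chains.
\end{lemma}

\begin{proof}
Put $\E=\E[j:|x|]$. The components preceding $\psi_{x,j}$ determine its values on $\partial\E^+$ by \eqref{eq:coh}, consistently where faces meet, and impose no other condition. So adding one component is a pullback of a restriction fibration $\Map_*(\E^+,T)\to\Map_*(\partial\E^+,T)$. This proves (1).

For (2), suppose that $f_s$ is defined on the objects preceding $x$. It gives a homotopy of $\partial\cell(x)$ in $|\chi|_{|x|-1}$, which extends to a homotopy of $\cell(x)$ in $|\chi|_{|x|}$ starting at $f_0$. This is a homotopy of maps of pairs, so the chain map is constant. For the last claim take $f_0=\id$ and use Whitehead's theorem.
\end{proof}

\begin{definition}
A component $\psi_{x,j}$ is \emph{regular} if it is a smooth submersion near the preimage of $\Ob_j\times\{0\}$ and is \emph{$\delta$-collared} for some $\delta>0$. The latter means that its value is unchanged when any coordinate $t_m\leq\delta$ is replaced by $0$. A system is regular if all its components are.
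\end{definition}

A regular system $\psi$ cuts out an embedded, collared framed flow category $\cC(\psi)$. Its moduli spaces are the zero sets $\M(x,y)=\psi_{x,|y|}^{-1}(y,0)$, framed by the derivative of $\psi$.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item After stabilization and perturbation, every framed flow category has the form $\cC(\psi)$ for a regular $\psi$.
\item For every regular $\psi$ there is an equivalence $\X(\cC(\psi))\simeq\X(\psi)$ which is the identity on chains.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First make the category embedded, as in \cite[\S 3]{LS}. Let $\rho\colon[0,\infty)\to[0,\infty)$ be smooth, zero on $[0,1]$, with $\rho'>0$ on $(1,\infty)$, and equal to the identity near infinity. Apply $\rho_s=(1-s)\id+s\rho$ to every coordinate $t_m$. The moduli spaces are transverse to all strata, and $\rho_s'>0$ wherever $\rho_s>0$. So their preimages under $\rho_s$ form a smooth family of embedded framed flow categories, which is collared at $s=1$. To see that this is a perturbation, integrate lifts of $\partial/\partial s$ which are tangent to the faces, chosen by induction on dimension so as to be products on the faces.

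For $r\in(0,\infty]$ let $\kappa_r(v)=v/(1-v^2/r^2)$ if $|v|<r$, and $\kappa_r(v)=\infty$ otherwise. Apply this coordinatewise to vectors. If $(\varphi_k)$ is the frame of $\M(x,y)$ and $\varepsilon$ is small, define
\[
\pi_{x,|y|}\Big(p+\sum_k v_k\varphi_k(p)\Big)=(y,\kappa_\varepsilon(v))\qquad\text{for }p\in\M(x,y),\ |v_k|<\varepsilon,
\]
and let $\pi$ be $\infty$ outside these tubes. Then $\pi$ is a regular system which cuts out the given category.

(2) Construct $\pi$ from $\cC(\psi)$ in this way. After rescaling intervals, $|\pi|$ is the Cohen--Jones--Segal complex of \cite[Definition 2.4]{JLS}. So it suffices to join $\psi$ to $\pi$ by a path.

Decreasing $r$ from $\infty$ joins $\psi$ to $\kappa_r\psi$ and $\pi$ to $\kappa_r\pi$. The systems $\psi$ and $\pi$ have the same zero sets and the same derivatives along them. Hence the zero sets have compact neighbourhoods $U$ on which $\psi^s=(1-s)\psi+s\pi$ is defined and has no other zeros. Consider the maps equal to $\kappa_r\psi^s$ on $U$ and to $\infty$ elsewhere. For small $r$ they depend continuously on the point and on $s$, and they run from $\kappa_r\psi$ to $\kappa_r\pi$. As $r\to0$, the set where they are finite shrinks to the zero sets, uniformly in $s$. Near the zero sets $\psi^s$ satisfies \eqref{eq:coh}, because $\psi$ and $\pi$ do so with the same intermediate object. So for small $r$ these maps form Thom systems.
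\end{proof}

\begin{lemma}\label{lem:smooth}
Suppose that the components preceding $\psi_{x,j}$ are regular, and put $\E=\E[j:|x|]$.
\begin{enumerate}
\item The map $\psi_{x,j}$ is homotopic relative to $\partial\E^+$ to a regular one.
\item A homotopy relative to $\partial\E^+$ between regular choices of $\psi_{x,j}$ can be deformed, relative to $\partial\E^+$ and to its ends, to a homotopy $h_\tau$ with the following properties. It is stationary near $\tau=0,1$ and on a collar of $\partial\E$, and as a map on $\E\times[0,1]$ it is a smooth submersion near its zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta$ so that the preceding components, and in (2) the two ends, are $\delta$-collared. Let $\rho$ be a continuous self-map of $[0,\infty)$ which is zero on $[0,\delta/2]$, preserves $[0,\delta]$, and is the identity beyond $\delta$. Precompose with $(1-s)\id+s\rho$ in every coordinate $t_m$. This changes neither the boundary values nor the ends.

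At $s=1$, on the region $t_m\leq\delta/2$, the map is given by the right side of \eqref{eq:coh}. So it is a smooth submersion near its zeros there. In (2), reparametrize $\tau$ to make the homotopy stationary near its ends. Now apply smooth approximation and transversality, relative to the closed $\delta/4$-collar and to a neighbourhood of the ends.
\end{proof}

\subsection{Realising attaching maps}
Let $\psi$ be a Thom system whose objects have degree less than $i$, where $1\leq i\leq L$. An \emph{attaching system} is a family of components $\xi=(\xi_j)_{j<i}$ which extends $\psi$ by one object of degree $i$. Write $\alpha(\xi)\colon\partial\cell_i\to|\psi|$ for its attaching map.

\begin{proposition}\label{prop:normal}
\begin{enumerate}
\item Every based map $\partial\cell_i\to|\psi|$ is homotopic to some $\alpha(\xi)$.
\item Every based homotopy from $\alpha(\xi^0)$ to $\alpha(\xi^1)$ can be deformed, relative to its ends, to $\alpha(\xi^s)$ for a path of attaching systems $\xi^s$.
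\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be a point in case (1) and an interval in case (2). We are given $g\colon P_+\wedge\partial\cell_i\to|\psi|$, and all our deformations of $g$ will be stationary over $\partial P$. Write $X_j=|\psi|_j$, and write $\partial_{<j}$, $\partial_{\leq j}$, $\partial_{>j}$ for the evident unions of faces of $\cell_i$. An empty union means the basepoint. By descending induction on $j$ we arrange the following.
\begin{itemize}
\item[$(*_j)$] The map $g$ sends $P_+\wedge\partial_{\leq j}$ into $X_j$. On $P_+\wedge\partial_{>j}$ it is given by a $P$-family of components $\xi_m$, $m>j$, which satisfy \eqref{eq:coh} and extend those given over $\partial P$.
\end{itemize}
Statement $(*_{i-1})$ holds at the start, and $(*_{-1})$ is the proposition. Assume $(*_j)$.

\emph{Step 1.} The subcomplex
\[
Q=\big(P_+\wedge(\partial_{<j}\cap\partial_{>j})\big)\cup\big((\partial P)_+\wedge\partial_{<j}\big)
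\]
of $P_+\wedge\partial_{<j}$ is sent into $X_{j-1}$. Both complexes are contractible, because the coordinate $t_j$ splits off a smash factor $[0,\infty)^+$ from each. So $P_+\wedge\partial_{<j}$ deformation retracts onto $Q$. By homotopy extension we may deform $g$, preserving $(*_j)$, until it sends $P_+\wedge\partial_{<j}$ into $X_{j-1}$.

\emph{Step 2.} Put $\E=\E[j:i]$ and $N=\dim V[j:i]$. Let $\Omega$ be the space of based maps of pairs
\[
\big((F_j\times V[i:L])^+,(\partial F_j\times V[i:L])^+\big)\to(X_j,X_{j-1}).
\]
The restriction of $g$ to $P_+\wedge\partial_j$ has an adjoint $g'\colon P_+\wedge\E^+\to\Omega$. The characteristic maps of the cells of degree $j$ have an adjoint
\[
\sigma\colon S=(\Ob_j\times V[j:i])^+\to\Omega .
\]
The values of the desired $\xi_j$ are already prescribed on $(P_+\wedge\partial\E^+)\cup((\partial P)_+\wedge\E^+)$. By $(*_j)$, the map $g'$ is $\sigma\circ\xi_j$ on this subcomplex.

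We claim that $\sigma$ is an isomorphism on $\pi_q$ for $q\leq2N-2$. With $c=D+j-N$, the composite
\[
\pi_q(S)\xrightarrow{\ \sigma\ }\pi_q(\Omega)=\pi_{q+c}(X_j,X_{j-1})\to\pi_{q+c}(X_j/X_{j-1})
\]
is $c$-fold suspension, up to sign. As $S$ is a wedge of $N$-spheres, it is an isomorphism for $q\leq2N-2$ by Freudenthal's theorem. The pair $(X_j,X_{j-1})$ is $(D+j-1)$-connected and $X_{j-1}$ is $(D-1)$-connected. So the second arrow is an isomorphism for $q\leq N+D-2$ by homotopy excision \cite[Proposition 4.28]{Hat}. Since $D\geq N$, the claim follows.

Now $N\geq3(i-j)$, so $\dim(P\times\E)\leq N+i-j\leq2N-2$. Therefore the prescribed values extend to a map $\xi_j\colon P_+\wedge\E^+\to S$ such that $g'$ is homotopic to $\sigma\circ\xi_j$ relative to the subcomplex above. This is a deformation of $g$ on $P_+\wedge\partial_j$ which is stationary on $\partial_j\cap\partial_{>j}$ and keeps $\partial_j\cap\partial_{<j}$ in $X_{j-1}$. Extend it over $P_+\wedge\partial_{<j}$ within $X_{j-1}$, relative to $Q$, and keep it stationary on $P_+\wedge\partial_{>j}$. The result satisfies $(*_{j-1})$.
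\end{proof}

A system $\omega$ \emph{extends} $\psi$ if it is obtained by adding objects and leaving the components of the old objects unchanged. In the regular case, $\cC(\psi)$ is then a full subcategory of $\cC(\omega)$ which has no morphisms to the new objects.

\begin{proposition}\label{prop:realise}
Let $\psi$ and $\chi$ be regular Thom systems, and let $g\colon|\psi|\to|\chi|$ be cellular. Let $K$ be a chain complex in degrees $[0,L]$ with a finite basis, part of which spans the subcomplex $C_*(\psi)$. Let $q\colon K\to C_*(\chi)$ be a quasi-isomorphism extending $g_*$.

Then $\psi$ extends to a regular system $\omega$ with $C_*(\omega)=K$, and $g$ extends to a homotopy equivalence $|\omega|\to|\chi|$ inducing $q$. For each new object $x$ and each $y$ of degree $|x|-1$, we may assume that $\M(x,y)$ has exactly $|\langle\partial x,y\rangle|$ points.
\end{proposition}

\begin{proof}
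We add the new objects in order of degree. Those of degree $0$ give spheres, which we map to $|\chi|_0$ as prescribed by $q$.

Suppose that $g\colon|\omega|_{i-1}\to|\chi|_i$ has been constructed. Its algebraic mapping cone agrees with the acyclic cone of $q$ in degrees at most $i$, and vanishes above. By the relative Hurewicz theorem, $\pi_{D+i}(g)$ is the group of $i$-cycles of this cone. A new basis element $x$ of degree $i$ gives such a cycle, namely $(\partial x,q(x))$. Represent it by a map $\alpha\colon\partial\cell_i\to|\omega|_{i-1}$ and an extension $\cell_i\to|\chi|_i$ of $g\alpha$.

By Proposition \ref{prop:normal}(1) and homotopy extension, we may assume that $\alpha=\alpha(\xi)$. The top component $\xi_{i-1}$ is a map from $S^{d_{i-1}}$ to a wedge of spheres of the same dimension, with degrees $\pm\langle\partial x,y\rangle$. Deform it to a regular map with the least possible number of zeros. Then make $\xi_{i-2},\dots,\xi_0$ regular in turn, by Lemma \ref{lem:smooth}(1). Each time, Lemma \ref{lem:path}(1) carries the later components along. Attach $\cell(x)$ by the resulting system.

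The final map induces $q$, so it is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\section{Completeness of the moves}\label{sec:complete}

\subsection{Nielsen classes}
Let $T$ be a finite abelian group. Two epimorphisms $\Z^r\to T$ are \emph{Nielsen equivalent} if they differ by an automorphism of $\Z^r$. We call $r$ the \emph{length} of the class. The following is known \cite{DG}; we include the short proof.

\begin{lemma}\label{lem:nielsen}
Let $t$ be the least number of generators of $T$. There is exactly one Nielsen class of each length $r>t$. If $t>0$ and $e$ is the smallest invariant factor of $T$, then the classes of length $t$ are classified by the determinant in $(\Z/e)^\times/\pm1$ of the induced map $(\Z/e)^t\to T/eT\cong(\Z/e)^t$.
\end{lemma}

\begin{proof}
Write $T=\Z/e_1\oplus\dots\oplus\Z/e_r$ with $e_1\mid\dots\mid e_r$, allowing $e_k=1$. Let $b_1,\dots,b_r$ be the standard generators, and let $(g_1,\dots,g_r)$ be any generating tuple. If $r\geq2$, elementary operations turn the last coordinates of the $g_k$ into $(0,\dots,0,1)$. Then $g_r$ has order $e_r$, and $g_1,\dots,g_{r-1}$ generate the sum of the first $r-1$ summands. Subtracting a combination of them makes $g_r=b_r$. By induction we reach $(ub_1,b_2,\dots,b_r)$ with $u\in(\Z/e_1)^\times$. If $r>t$ then $e_1=1$. If $r=t$ then $u$ is the determinant, which automorphisms of $\Z^r$ change exactly by $\pm1$.
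\end{proof}

Let $K$ be a finitely generated free chain complex, with boundaries $B_n$ and cycles $Z_n$. Let $T_n$ be the torsion subgroup of $H_n(K)$, and let $\bar B_n\subset Z_n$ be its preimage. Then $\bar B_n$ is a direct summand of $K_n$, whose rank $r_n$ is the rank of $\partial\colon K_{n+1}\to K_n$.

\begin{definition}
The Nielsen class of $\bar B_n\to T_n$ is denoted $\lambda_n(K)$. When $K=C_*(\cC)$ we write $\lambda_n(\cC)$, and $r_n(\cC)$ for its length.
\end{definition}

The number of objects of degree $n$ is $\operatorname{rank}H_n+r_n+r_{n-1}$. So, given the homology, knowing all the $r_n$ is the same as knowing the number of objects in each degree.

\begin{lemma}\label{lem:iso}
A chain homotopy equivalence $f\colon K\to K'$ is homotopic to an isomorphism if and only if $f_*\lambda_n(K)=\lambda_n(K')$ for all $n$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, choose isomorphisms $g_n\colon\bar B_n\to\bar B'_n$ covering $f_*\colon T_n\to T'_n$. They carry $B_n$ onto $B'_n$, and $g_n-f$ maps $\bar B_n$ into $B'_n$. Choose $s\colon K_n\to K'_{n+1}$ with $\partial s=g_n-f$ on the summand $\bar B_n$, and put $f'=f+\partial s+s\partial$. On $\bar B_n$ we have $f'=g_n$. On $Z_n/\bar B_n=H_n/T_n$ it induces $f_*$. On $K_n/Z_n\cong B_{n-1}$ it induces $g_{n-1}$. All three maps are isomorphisms, so $f'$ is too.
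\end{proof}

We also need a standard fact about cellular maps.

\begin{lemma}\label{lem:chainhtpy}
If $f\colon|\psi|\to|\chi|$ is cellular, then every chain map homotopic to $f_*$ is induced by a cellular map homotopic to $f$.
\end{lemma}

\begin{proof}
Let $s$ be the chain homotopy, and build a homotopy of $f$ cell by cell. For $|x|=i$, it is already defined on $\cell(x)\times\{0\}\cup\partial\cell(x)\times[0,1]$, with values in $|\chi|_i$. Extend it over $\cell(x)\times[0,1]$ so as to represent $s(x)\in C_{i+1}(\chi)=\pi_{D+i+1}(|\chi|_{i+1},|\chi|_i)$.
\end{proof}

\subsection{Handle cancellation suffices}
A \emph{trivial pair in degree $n$} consists of objects $x,y$ of degrees $n+1,n$, with $\M(x,y)$ a point and no other morphisms to or from either object. It is cut out by a Thom system with $\psi_{x,n}$ the identity of $S^{d_n}$ and all other components constant. Adding one is a birth, undone by an elementary collapse. It increases $r_n$ by one and does not change $\lambda_m$ for $m\neq n$.

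\begin{theorem}\label{thm:complete}
For framed flow categories $\cC_0$ and $\cC_1$, the following are equivalent.
\begin{enumerate}
\item $\X(\cC_0)\simeq\X(\cC_1)$.
\item $\cC_0$ and $\cC_1$ are move equivalent.
\item After stabilizing and perturbing $\cC_0$ and $\cC_1$, there is a framed flow category $\cD$ which reduces to each of them by a sequence of elementary collapses.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Theorem \ref{thm:known}. Assume (1), and let $f$ be an equivalence.

By adding trivial pairs, which can be collapsed at the end, we may assume that $r_n(\cC_0)=r_n(\cC_1)$ for all $n$, and that this number exceeds the least number of generators of $T_n$ whenever $T_n\neq0$. By Lemma \ref{lem:nielsen}, $f$ then preserves all the Nielsen classes. Take $L$ greater than the degree of every object, and use Lemma \ref{lem:geometry} to write $\cC_0=\cC(\psi)$ and $\cC_1=\cC(\chi)$. By Lemmas \ref{lem:iso} and \ref{lem:chainhtpy}, we may represent $f$ by a cellular map $|\psi|\to|\chi|$ inducing a chain isomorphism $\phi$.

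Every invertible integer matrix is a product of elementary matrices and diagonal matrices with entries $\pm1$. So $\phi$ factors as a composite of chain isomorphisms
\[
C_*(\psi)=K^0\xrightarrow{\phi_1}K^1\xrightarrow{\phi_2}\cdots\xrightarrow{\phi_k}K^k=C_*(\chi),\qquad k\geq1,
\]
of the following kind. The complexes $K^s$ have bases $\{a^s\}$ indexed by one graded set. In each degree $\phi_s$ is triangular, with diagonal entries $\pm1$, for some ordering of that set.

Let $K$ be the mapping telescope of this sequence. It contains $\bigoplus_sK^s$ and has further basis elements $\hat a^s$, for $1\leq s\leq k$, of degree $|a|+1$. Their boundaries are
\begin{equation}\label{eq:tel}
\partial\hat a^s=a^{s-1}-\phi_s(a^{s-1})-\widehat{\partial a^{s-1}},
\end{equation}
where the hat is the linear map $b^{s-1}\mapsto\hat b^s$. Define $q\colon K\to K^k$ by $q(\hat a^s)=0$ and $q|_{K^s}=\phi_k\cdots\phi_{s+1}$. This is a quasi-isomorphism, equal to $\phi$ on $K^0$ and to the identity on $K^k$. Apply Proposition \ref{prop:realise} to the map $f\vee\id\colon|\psi\sqcup\chi|\to|\chi|$. We obtain a regular extension $\omega$ of $\psi\sqcup\chi$ with chain complex $K$. Put $\cD=\cC(\omega)$.

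To reach $\cC_1$ we remove the pairs $(\hat a^s,a^{s-1})$. To reach $\cC_0$ we remove instead the pairs $(\hat a^s,a^s)$. In both cases we work in order of decreasing degree. When we come to a pair $(x,y)$ with $|x|=i$, each remaining object of degree greater than $i$ lies in the target category. Each remaining object of degree $i$ either lies in the target category or has the form $\hat b^{s'}$. Objects of the target category have no morphisms to $y$. The moduli space $\M(\hat b^{s'},y)$ has $|\langle\partial\hat b^{s'},y\rangle|$ points, so in particular $\M(x,y)$ is a point. It remains to order the pairs of each degree so that $y$ occurs in the boundary of no remaining $\hat b^{s'}$ other than $x$.

By \eqref{eq:tel}, the element $a^{s-1}$ occurs only in $\partial\hat a^s$ and in elements $\partial\hat b^{s-1}$. So for $\cC_1$ we proceed by increasing $s$. The element $a^s$ occurs only in $\partial\hat a^{s+1}$ and in those $\partial\hat b^s$ with $\langle\phi_s(b^{s-1}),a^s\rangle\neq0$. So for $\cC_0$ we proceed by decreasing $s$. For fixed $s$ we use an order in which $\langle\phi_s(b^{s-1}),a^s\rangle=0$ whenever $b$ comes after $a$, and this exists because $\phi_s$ is triangular. Every removal is then an elementary collapse.
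\end{proof}

\begin{remark}
The equivalence $|\omega|\to|\chi|$ restricts to $f$ on $|\psi|$ and to the identity on $|\chi|$. So the collapses realise the given equivalence $f$. Note also that the proof constructs no Whitney tricks, slides or sign changes. It follows that each of these moves is a composite of stabilizations, perturbations, elementary collapses and their inverses.
\end{remark}

\subsection{The Whitney trick and paths of Thom systems}
We next show that extended Whitney tricks account for every equivalence which is the identity on chains.

\begin{lemma}\label{lem:whitney}
Let $\psi$ be regular, and let $h_\tau$ be a homotopy starting at $\psi_{x,j}$ with the properties in Lemma \ref{lem:smooth}(2). There is a path of Thom systems $\psi^s$ starting at $\psi$ such that:
\begin{enumerate}
\item the components preceding $\psi_{x,j}$ are stationary, and $\psi^s_{x,j}=h_s$;
\item $\psi^1$ is regular, and $\cC(\psi^1)$ is obtained from $\cC(\psi)$ by extended Whitney tricks.
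\end{enumerate}
\end{lemma}

\begin{proof}
Let $i=|x|$. Choose $\delta$ so that $\psi$ is $\delta$-collared and $h$ is stationary on the $\delta$-collar. For $e\in\E[j:i]$, regard $h_\tau(e)$ as a partial map on $\Ob_i$ by letting it agree with $\psi(e)$ on objects other than $x$. For $l\leq j$ and $k\geq i$, write points of $\E[l:k]$ as $(u,t_j,e,t_i,v)$ and put
\begin{equation}\label{eq:whitney}
\psi^s(u,t_j,e,t_i,v)=\psi(u)\,h_{s\beta(t_j)\beta(t_i)}(e)\,\psi(v)\qquad\text{if }t_j,t_i\leq\delta .
\end{equation}
Here $u$ and $t_j$ are omitted if $l=j$, and $t_i$ and $v$ are omitted if $k=i$. Everywhere else put $\psi^s=\psi$. The two definitions agree where $t_j$ or $t_i$ is near $\delta$, because $\psi$ is $\delta$-collared.

We check \eqref{eq:coh} on a face $t_m=0$ of $\E[l:k]$. If $m<j$ or $m>i$, it follows from \eqref{eq:coh} for $\psi(u)$ or $\psi(v)$. If $m=j$ or $m=i$, it follows from $\beta(0)=1$. If $j<m<i$, then $e$ lies in the boundary, so $h_\tau(e)=\psi(e)$ and neither side of \eqref{eq:coh} has changed. Hence $\psi^s$ is a path of Thom systems, and it satisfies (1).

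The system $\psi^1$ is collared, since $\beta$ is constant near $0$. The function $\beta(t_j)\beta(t_i)$ is a submersion wherever its value lies in $(0,1)$. Also $h$, $h_0$ and $h_1$ are submersions near their zeros. So \eqref{eq:whitney} is a submersion near its zeros, and $\psi^1$ is regular.

For $y\in\Ob_j$, the set $W_y=h^{-1}(y,0)$ is a framed cobordism starting at $\M(x,y)$. The zero sets of $\psi^1$ are obtained from those of $\psi$ by modifying the pieces \eqref{eq:piece} according to the $W_y$. The pieces for different $y$ are disjoint, so the modifications can be made one at a time. The intermediate categories may be only immersed, which the definition allows.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $\psi$ and $\chi$ be regular Thom systems with the same objects. Suppose that some cellular map $f\colon|\psi|\to|\chi|$ induces the identity on chains. Then $\cC(\chi)$ is obtained from $\cC(\psi)$ by extended Whitney tricks.
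\end{proposition}

\begin{proof}
We first join $\psi$ to $\chi$ by a path of Thom systems, which need not be regular. Suppose inductively that $\psi$ and $\chi$ agree on the objects preceding $x$, and that $f$ is the identity on the corresponding subcomplex. Let $i=|x|$.

Consider the restriction of $f$ to $\cell(x)$, and the characteristic map of $x$ in $|\chi|$. Both represent the element $x$ of $C_i(\chi)=\pi_{D+i}(|\chi|_i,|\chi|_{i-1})$. So they are joined by a homotopy $G_s$ of maps of pairs. If $i>0$, then $G_s$ restricts on $\partial\cell(x)$ to a homotopy between the attaching maps of $x$ in $\psi$ and in $\chi$. By Proposition \ref{prop:normal}(2) and homotopy extension, we may assume that this comes from a path of attaching systems.

By Lemma \ref{lem:path}, this path extends to a path $\psi^s$ which is stationary on the objects preceding $x$. Moreover $G_s$ extends to a family $f_s\colon|\psi^s|\to|\chi|$ which is stationary on their cells. Now $(\psi^1,f_1)$ satisfies the inductive hypothesis for one more object. Concatenating these paths joins $\psi$ to $\chi$.

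We now replace the path by Whitney tricks, one component at a time. Suppose that $\gamma$ is a path between the regular systems $\psi$ and $\chi$, stationary on the components preceding $\psi_{x,j}$. Its $(x,j)$-component is a homotopy relative to the boundary, which we deform to $h$ as in Lemma \ref{lem:smooth}(2). Lemma \ref{lem:whitney} gives a path $w$ from $\psi$ to a regular system $\psi'$, with $\cC(\psi')$ obtained from $\cC(\psi)$ by extended Whitney tricks.

The reverse of $w$ followed by $\gamma$ is a path from $\psi'$ to $\chi$. On the components up to and including $(x,j)$, it restricts to a null-homotopic loop. By Lemma \ref{lem:path}(1) it can be deformed, relative to its ends, to be stationary on all these components. After finitely many repetitions the path is constant, and we have reached $\chi$.
\end{proof}

\subsection{Slide equivalence and the number of births}

\begin{theorem}\label{thm:slide}
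\begin{enumerate}
\item Framed flow categories $\cC_0$ and $\cC_1$ are slide equivalent if and only if there is a stable homotopy equivalence $f\colon\X(\cC_0)\to\X(\cC_1)$ with $f_*\lambda_n(\cC_0)=\lambda_n(\cC_1)$ for all $n$.
\item Let $X$ be the stable homotopy type of a framed flow category. For each $n$ let $\lambda_n$ be a Nielsen class of the torsion subgroup $T_n$ of $H_n(X)$, and suppose that almost all of them have length zero. Then there are a framed flow category $\cC$ and an equivalence $\X(\cC)\to X$ taking $\lambda_n(\cC)$ to $\lambda_n$ for all $n$.
\end{enumerate}
Hence the slide equivalence classes of categories with stable homotopy type $X$ correspond bijectively to the orbits of such sequences $(\lambda_n)$ under the self-equivalences of $X$.
\end{theorem}

\begin{proof}
(1) Each move defining slide equivalence induces an isomorphism on chains, which gives necessity.

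Conversely, by Lemma \ref{lem:iso} the chain homotopy class of $f$ contains an isomorphism. In a degree with at least two objects, its matrix is a permutation matrix times a matrix of determinant one. The latter is a product of elementary matrices, and can be removed by handle slides in $\cC_0$. In a degree with exactly one object, the matrix is $\pm1$, and can be made $+1$ by sign changes. After relabelling, the two categories therefore have the same objects, and the chain homotopy class of $f$ contains the identity.

By Lemma \ref{lem:geometry} we may assume that $\cC_0=\cC(\psi)$ and $\cC_1=\cC(\chi)$, with the same $L$ and $d_j$. By Lemma \ref{lem:chainhtpy}, some cellular map $|\psi|\to|\chi|$ induces the identity on chains. Now apply Proposition \ref{prop:identity}.

(2) Represent $\lambda_n$ by $p_n\colon\Z^{r_n}\to T_n$. Let $K$ be the direct sum over $n$ of the complexes $\ker p_n\hookrightarrow\Z^{r_n}$, in degrees $n+1$ and $n$, and of the free groups $H_n(X)/T_n$, in degree $n$. Choose an isomorphism $H_*(K)\to H_*(X)$ which is given by $p_n$ on the torsion. Write $X=\X(\chi)$, with the range of degrees large enough to contain $K$. Since $K$ is free, the isomorphism is induced by a chain map $q\colon K\to C_*(\chi)$. Apply Proposition \ref{prop:realise} with $\psi$ empty, and then Lemma \ref{lem:geometry}(2).
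\end{proof}

\begin{remark}
Sign changes were used only in degrees containing exactly one object, and there they cannot be omitted. Consider categories with just two objects, of adjacent degrees. They admit no handle slides, and perturbations and Whitney tricks preserve the signed count of the moduli space. So without a sign change or a birth, two positive points cannot become two negative points.
\end{remark}

In the next theorem a \emph{sequence of moves} consists of births, handle cancellations, and the moves defining slide equivalence.

\begin{theorem}\label{thm:births}
Suppose that $\X(\cC_0)\simeq\X(\cC_1)$. The least number of births in a sequence of moves from $\cC_0$ to $\cC_1$ is
\begin{multline*}
\sum_n\max\{r_n(\cC_1)-r_n(\cC_0),0\}\\
+\min_f\#\{n:r_n(\cC_0)=r_n(\cC_1),\ f_*\lambda_n(\cC_0)\neq\lambda_n(\cC_1)\},
\end{multline*}
where $f$ ranges over the stable homotopy equivalences $\X(\cC_0)\to\X(\cC_1)$.

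Let $M$ be the larger of the numbers of objects of $\cC_0$ and $\cC_1$. The least number of births is attained by a sequence in which no category has more than $M+2$ objects. If $M$ is not the least number of objects possible for this stable homotopy type, there is also a sequence in which no category has more than $M$ objects.
\end{theorem}

\begin{proof}
Put $X=\X(\cC_1)$. A category equipped with an equivalence to $X$ determines a sequence $(\lambda_n)$ of Nielsen classes of the groups $T_n\subset H_n(X)$. An \emph{up-step} replaces one $\lambda_n$ by the class whose length is one greater, which is unique by Lemma \ref{lem:nielsen}. A \emph{down-step} is the reverse of an up-step.

By Theorem \ref{thm:known}(2), cancelling $x$ against $y$ splits off a summand $\Z\xrightarrow{1}\Z$ of the chain complex. So it is a down-step in degree $|y|$, and a birth is an up-step. The other moves fix $(\lambda_n)$. Thus a sequence of moves from $\cC_0$ to $\cC_1$ gives an equivalence $f$ and a sequence of steps from $(f_*\lambda_n(\cC_0))$ to $(\lambda_n(\cC_1))$, with one up-step for each birth.

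Conversely, take any $f$ and any such sequence of steps. By Theorem \ref{thm:slide}(2), each intermediate term is realised by a category. If $\cC$ and $\cC'$ realise the two ends of an up-step, then $\cC$ together with a trivial pair is slide equivalent to $\cC'$, by Theorem \ref{thm:slide}(1). So an up-step is realised using one birth, and a down-step using one cancellation and no births.

It remains to count up-steps, one degree at a time. If the two lengths in degree $n$ differ, the least number of up-steps is $\max\{r_n(\cC_1)-r_n(\cC_0),0\}$, since any two classes whose lengths differ by one are related by a step. If the lengths agree, no up-step is needed when the classes agree. Otherwise exactly one is needed, followed by a down-step. This proves the formula.

Now perform first the steps in degrees where the length falls. Then perform the up-and-down pairs, one after another, and finally the steps in degrees where the length rises. Each step changes the number of objects by two, so this number never exceeds $M+2$.

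Alternatively, first lower every length to its minimum, reaching the least possible number $M_0$ of objects. Then perform up-and-down pairs as required, and finally raise the lengths. The number of objects never exceeds $\max\{M,M_0+2\}$, and this equals $M$ unless $M=M_0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Small width and small torsion}
In the range treated in \cite{LOS2}, and for many homology groups in any width, the Nielsen classes give no obstruction.

\begin{proposition}\label{prop:small}
Suppose that $X$ has homological width at most three, or that the smallest invariant factor of each non-zero $T_n$ is $2$, $3$, $4$ or $6$. Then any two framed flow categories with stable homotopy type $X$, and with the same number of objects in each degree, are slide equivalent.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:slide}, it suffices to show that the self-equivalences of $X$ act transitively on sequences of Nielsen classes of given lengths. For $e=2,3,4,6$ the group $(\Z/e)^\times/\pm1$ is trivial, so in the second case there is only one such sequence.

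Now let the width be at most three, and let $K$ be the chain complex of $X$. Let $X^\vee$ be the Spanier--Whitehead dual. The Hurewicz map $\pi_0(X^\vee\wedge X)\to H_0(X^\vee\wedge X)$ sends a self-map of $X$ to the chain homotopy class which it induces on $K$. The homology of $X^\vee\wedge X$, with any coefficients, vanishes below degree $-3$. So in the Atiyah--Hirzebruch spectral sequence only two differentials can be non-zero on $H_0$. Their targets have coefficients in $\pi_1^s$ and $\pi_2^s$, both of order two. Hence four times any chain self-map of $K$ is induced by a self-map of $X$.

Suppose that $T_n\neq0$ has smallest invariant factor $e$, and let $u\in(\Z/e)^\times$. There is an integer $k$ with $1+4k\equiv\pm u$ modulo $e$. By Smith normal form, $K$ has a summand $\Z\xrightarrow{e}\Z$ in degrees $n+1$ and $n$. Let $p$ be the projection onto it. Then $\id+4kp$ is a quasi-isomorphism, and so is induced by a self-equivalence of $X$. It has determinant $\pm u$ on $T_n/eT_n$ and is the identity on every other $T_m$. Transitivity follows from Lemma \ref{lem:nielsen}.
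\end{proof}

\subsection{Births which cannot be avoided}\label{subsec:birth}
We return to the categories $\mathscr{A}_k$ of Example \ref{ex:intro}. Let $Y=S^0\cup_8e^1$ be the Moore spectrum, and let $\iota\colon S^0\to Y$ be the bottom cell. For a generator $\nu$ of $\pi_3^s$ we have
\[
\X(\mathscr{A}_k)=Y\cup_{k\iota\nu}e^4 .
\]
The exact sequence $\pi_3^s\xrightarrow{8}\pi_3^s\to\pi_3(Y)$ shows that $\iota\nu$ has order $8$. The map $3\cdot\id_Y$ is an equivalence taking $\iota\nu$ to $3\iota\nu$, so $\X(\mathscr{A}_1)\simeq\X(\mathscr{A}_3)$.

Let $f\colon\X(\mathscr{A}_1)\to\X(\mathscr{A}_3)$ be any cellular equivalence, and suppose that it acts on $H_0=\Z/8$ by $u$. It restricts to a map $g\colon Y\to Y$ with $g\iota=u\iota$. It has degree $\pm1$ on the top cell, so $g\iota\nu=\pm3\iota\nu$. Hence $u\equiv\pm3$ modulo $8$, and $f_*\lambda_0(\mathscr{A}_1)\neq\lambda_0(\mathscr{A}_3)$.

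By Theorem \ref{thm:births}, passing from $\mathscr{A}_1$ to $\mathscr{A}_3$ takes exactly one birth. Both categories have the least possible number of objects, namely three, so every sequence of moves between them passes through a category with five. Thus the bound $M+2$ in Theorem \ref{thm:births} is sharp, and so is the width in Proposition \ref{prop:small}.

Finally, Theorem \ref{thm:births} shows that between categories with the same number of objects in each degree, one needs at most one birth for each degree in which the homology has torsion. This is also sharp. For $k=1,3$, let $\mathscr{A}_k^{(m)}$ be the disjoint union of $m$ copies of $\mathscr{A}_k$, shifted in degree by $0,10,\dots,10(m-1)$. A cellular equivalence $\X(\mathscr{A}_1^{(m)})\to\X(\mathscr{A}_3^{(m)})$ preserves skeleta, so it induces an equivalence between each pair of corresponding copies. By the calculation above, it fails to match the Nielsen classes in all $m$ degrees with torsion. So exactly $m$ births are required.

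\end{document}
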